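# Short proofs of the contact Dehn surgery theorem and the Legendrian knot exterior theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel proved that a Legendrian knot in the standard contact 3-sphere with a non-trivial contact surgery to the standard sphere is an unknot with |tb| = |rot| + 1. He deduced that Legendrian knots are determined by their exteriors. We give short, independent proofs of both theorems. After the usual reduction to the unknot, the first follows from the bypass lemma and Bennequin's inequality for discs and annuli, with no classification of Legendrian knots or of tight contact structures. The second reduces to a computation in the homology of a torus. We also prove it without the Gordon–Luecke theorem, by an argument that extends to all Stein fillable planar contact manifolds.

## 1. Introduction

Contact structures are positive and cooriented, and contactomorphisms preserve coorientations. An *exterior* $E$ of a Legendrian knot $K$ is the complement of the interior of a standard neighbourhood. A *contact surgery* on $K$ is a Dehn filling $E\cup V$, with any contact structure extending the given one on $E$. It is *non-trivial* if the meridian of the solid torus $V$ is not the meridian of $K$.

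We reprove the two main theorems of Kegel [K, Theorems 1.1 and 1.2].

**Theorem 1.** *If a non-trivial contact surgery on a Legendrian knot $K\subset(S^3,\xi_{st})$ is contactomorphic to $(S^3,\xi_{st})$, then $K$ is an unknot and $|\mathrm{tb}(K)|=|\mathrm{rot}(K)|+1$.*

**Theorem 2.** *Two unoriented Legendrian knots in $(S^3,\xi_{st})$ are Legendrian isotopic if and only if they have contactomorphic exteriors.*

### Known proofs

Every proof of Theorem 1 that I know, including the one below, first uses Gordon–Luecke [GL] to see that $K$ is a topological unknot. The contact-geometric part has been handled in the following ways.

- **Kegel [K]** uses the Eliashberg–Fraser classification of Legendrian unknots [EF] to draw $K$ and two auxiliary knots. He derives a formula for tb after surgery. He then contradicts either Bennequin's inequality or the Etnyre–Honda bound for negative torus knots [EH].
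- **Etnyre–Kegel–Onaran [EKO, §3]**, following Ozbagci [O], show that positive contact surgeries on a knot stabilized with both signs are overtwisted. This uses the conversion of rational contact surgeries into $(\pm1)$-surgeries, which rests on the Giroux–Honda classification of tight solid tori. Applying it here also needs [EF].
- **Conway [C]** proves an overtwistedness criterion in terms of tb, rot and genus that covers the case needed. It uses the description of contact surgery by basic slices, together with surgery formulas for the classical invariants.
- **Etnyre–Shah [ES, §3]** give the shortest argument I know. It combines [EF] with the Giroux–Honda classification and Honda's criterion for tightness of a union of basic slices.

Theorem 2 is stated in Etnyre's survey [Et, §2]. The proof there extends the contactomorphism over the standard neighbourhood without discussing whether the meridian is preserved. Kegel's complete proof deduces Theorem 2 from Theorem 1 and a further use of [EF].

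### What is new

1. Our proof of Theorem 1 uses no classification of Legendrian unknots, torus knots, tight solid tori or basic slices. It needs no surgery diagram or surgery formula. These are replaced by Bennequin's inequality for discs and annuli, which gives the single equation
$$0=\mathrm{rot}(K)\pm1\pm\mathrm{tb}(K).$$
2. Our proof of Theorem 2 uses neither Theorem 1 nor [EF]. A contactomorphism of exteriors preserves the contact longitude, and we show that this forces it to preserve the meridian, even for unknots.
3. A second argument for that step removes Gordon–Luecke from the proof of Theorem 2, using Stein fillings instead. It also answers Kegel's exterior problem for general manifolds [K, §10] in a large class of cases (Corollary 4).

Several ideas are borrowed. A torus with meridional dividing curves inside the surgery torus also appears in [C] and [ES]. Lemma 3 is the standard linearity of rotation numbers on a convex torus [H, EH]; we include a proof. The count of handles in Section 5 is the one used by Plamenevskaya [P].

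## 2. Notation and quoted results

As in [K], a standard neighbourhood of $K$ is a solid torus
$$N\cong\big(S^1\times D^2,\ \ker(\cos k\theta\,dx-\sin k\theta\,dy)\big),\qquad K=S^1\times\{0\},\quad k\neq0 .$$
It is tight and has convex boundary. The contact planes are tangent to $\partial N$ exactly along the two circles $(x,y)=\pm(\cos k\theta,-\sin k\theta)$, the *Legendrian divides*. Scaling $(x,y)$ to zero is a Legendrian isotopy from either divide to $K$.

Orient $K$. Let $\mu\in H_1(\partial N)$ be the meridian, and let $\gamma$ be the contact longitude. The class $\gamma$ is represented by each divide and by each of the two dividing curves. For a knot in $S^3$, the Seifert longitude is
$$\lambda=\gamma-\mathrm{tb}(K)\,\mu .$$
We identify the homology groups of parallel tori.

We quote four results for Theorem 1.

**(GL) Gordon–Luecke [GL].** A knot in $S^3$ with a non-trivial Dehn surgery to $S^3$ is an unknot.

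**(B) Bennequin's inequality [B; Ge].** Let $\Sigma\subset(S^3,\xi_{st})$ be a compact connected oriented surface with non-empty Legendrian boundary. Let $t$ be the total twisting of the contact planes along $\partial\Sigma$ relative to $\Sigma$, and let $r$ be the total rotation number of $\partial\Sigma$. Then
$$t+|r|\le-\chi(\Sigma),\qquad t+r\equiv\chi(\Sigma)\pmod 2 .$$
The congruence holds because $\mathrm{tb}+\mathrm{rot}$ is odd for each boundary component. The number $r$ may be computed in any trivialization of the contact planes over $\Sigma$. In particular,
$$\text{if } t=-1,\text{ then } r=0 \text{ for a disc and } r=\pm1 \text{ for an annulus.}\tag{1}$$

**(G) Giroux's normal form [Gi; H, §3].** Let $S$ be a convex torus with two essential dividing curves. Every neighbourhood of $S$ contains a product $(\mathbb R/2\pi\mathbb Z)^2\times\mathbb R$, with level tori parallel to $S$, on which
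$$\xi=\ker(\cos u\,dz+\sin u\,dv).$$
Here $(u,v,z)$ are the coordinates, and the $v$-circles have the slope of the dividing curves.

**(H) Honda's bypass lemma [H, §3.4].** Let $T$ be an oriented convex torus in a tight manifold, with two dividing curves of class $d$. The slopes $e$ with $|e\cdot d|=1$ cut the circle of slopes, with $d$ removed, into intervals. Suppose that $T$ bounds a solid torus $W$ whose meridian lies in the interior of one such interval $I$.

Then the interior of $W$ contains a convex torus parallel to $T$, with two dividing curves whose slope is an endpoint of $I$. One endpoint is obtained when $W$ lies on the positive side of $T$, and the other when $W$ lies on the negative side.

This statement describes a single bypass attachment. Push $T$ into $W$ and make its Legendrian rulings meridional. A convex meridian disc then has at least two dividing arcs, and an outermost arc gives a bypass. Honda's rule for attaching a bypass to a torus gives the new slope.

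## 3. Proof of Theorem 1

**Lemma 3.** *Let $S$ be a convex torus with two essential dividing curves of class $d$, and trivialize $\xi$ near $S$. There is a homomorphism $\rho\colon H_1(S)\to\mathbb Z$ with the following property. Each primitive class $c$ is represented by a Legendrian curve, on a parallel torus near $S$, with rotation number $\rho(c)$ and with twisting $-|c\cdot d|$ relative to that torus.*

*Proof.* In the model (G), the field $\partial_u$ is a nowhere zero section of $\xi$. Let $\rho(c)$ be its winding number along $c$ in the given trivialization. This is a homomorphism.

For $c=\pm d$, take the circle $u=z=0$. It has twisting $0$, and its tangent is nowhere parallel to $\partial_u$. So its rotation number is $\rho(c)$.

Otherwise write $c=(a,b)$ in the coordinates $(u,v)$, so that $|a|=|c\cdot d|\ne0$. On the convex torus $z=\frac b{2a}\cos 2u$, the contact form restricts to
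$$\sin u\,\Big(dv-\frac{2b}{a}\cos^2u\,du\Big).$$
An integral curve of $dv=\frac{2b}{a}\cos^2u\,du$ is therefore a Legendrian simple closed curve of class $c$. It crosses the dividing set $\{\cos u=0\}$ exactly $2|a|$ times, so its twisting is $-|a|$. Since $du$ never vanishes on it, its tangent is homotopic to $\pm\partial_u$ through nowhere zero sections of $\xi$. So its rotation number is $\rho(c)$. ∎

*Proof of Theorem 1.* Let $Y=E\cup V\cong(S^3,\xi_{st})$ be the surgered manifold. By (GL), $K$ is an unknot, so $E$ is a solid torus with meridian $\lambda$. Since $H_1(Y)=0$, the meridian of $V$ is $\mu+q\lambda$ for some integer $q\neq0$.

Put $n=-\mathrm{tb}(K)$. By (B),
$$|\mathrm{rot}(K)|\le n-1,\qquad \mathrm{rot}(K)\equiv n-1\pmod 2 .$$
This proves the theorem if $n\le2$. So assume $n\geq3$. We must show that $|\mathrm{rot}(K)|\ge n-1$.

**Step 1: a torus in $V$ with dividing class $\mu$.** The meridians of $E$ and $V$ are
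$$\lambda=(n-1)\,\mu+(\mu+\gamma),\qquad \mu+q\lambda=\big(1+q(n-1)\big)\,\mu+q\,(\mu+\gamma).$$
In each expression the two coefficients are non-zero and have the same sign. So both meridians lie in the interior of the same interval of (H), the one with endpoints $\mu$ and $\mu+\gamma$.

The solid tori $E$ and $V$ lie on opposite sides of $\partial E$. By (H), one of them contains in its interior a parallel convex torus $S$ with two dividing curves of class $\mu$. If $S$ lay in $E$, Lemma 3 would give a Legendrian meridian of $K$ bounding a disc with $t=0$ in the original sphere. This contradicts (B), so $S$ lies in the interior of $V$.

**Step 2: rotation numbers.** Trivialize $\xi_{st}$ over the original sphere and restrict the trivialization to $E$. Extend it over a larger solid torus $E^+\subset Y$, obtained by adding to $E$ a collar that contains $S$ in its interior. We measure all rotation numbers in this trivialization.

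Inside $E$ we have two Legendrian curves.

- A Legendrian divide $L\subset\partial E$ has class $\gamma$, twisting $0$ and rotation number $\mathrm{rot}(K)$.
- Lemma 3, applied to a parallel copy of $\partial E$ inside $E$, gives a curve $C$ of class $\mu$ and twisting $-1$. It bounds a meridian disc in the original sphere, so its rotation number is $0$ by (1).

Now apply Lemma 3 to $S$, whose dividing class is $\mu$. We obtain a homomorphism $\rho$ and Legendrian curves $\ell_\gamma,\ell_\mu,\ell_\lambda$ in $E^+\setminus E$. Their twistings are $-1$, $0$ and $-1$, respectively.

Homologous essential simple curves on disjoint parallel tori cobound an annulus, and $\lambda$ is the meridian of $E^+$. So the three surfaces in the table below exist in $E^+$. Choose them transverse to the tori carrying their boundary curves, so that the surface framings agree with the torus framings. Each surface then has $t=-1$, and (1) applies in $Y$.

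| Surface | Total twisting | Conclusion from (1) |
|---|---|---|
| annulus between $L$ and $\ell_\gamma$ | $0+(-1)$ | $\rho(\gamma)=\mathrm{rot}(K)\pm1$ |
| annulus between $C$ and $\ell_\mu$ | $(-1)+0$ | $\rho(\mu)=\pm1$ |
| disc bounded by $\ell_\lambda$ | $-1$ | $\rho(\lambda)=0$ |

Since $\lambda=\gamma+n\mu$ and $\rho$ is a homomorphism,
$$0=\rho(\lambda)=\rho(\gamma)+n\rho(\mu)=\mathrm{rot}(K)\pm1\pm n$$
for some choice of the two signs. Hence $|\mathrm{rot}(K)|\ge n-1$. ∎

## 4. Proof of Theorem 2

This section does not use Section 3. We need two further standard facts.

**(U) Uniqueness of the standard neighbourhood [Ka; H, Theorem 2.3].** Fix a characteristic foliation on the boundary of a solid torus that is divided by two longitudes. Any two tight contact structures inducing it are isotopic relative to the boundary.

**(I) Isotopy extension [Ge, §2.6].** A Legendrian isotopy extends to an ambient contact isotopy. Any two contact embeddings of the standard ball in a connected contact 3-manifold differ by an ambient contact isotopy (the contact disc theorem).

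By (I), Legendrian isotopic knots have contactomorphic exteriors. Conversely, let $h\colon E_1\to E_2$ be a contactomorphism between exteriors of $K_1$ and $K_2$, and let $N_1,N_2$ be the standard neighbourhoods.

**Step 1: $h$ preserves the contact longitude.** The map $h$ preserves the set where the contact planes are tangent to the boundary. So it takes a Legendrian divide $L_1\subset\partial E_1$ to a Legendrian divide $L_2\subset\partial E_2$. Orient the knots so that $h_*\gamma_1=\gamma_2$. A contactomorphism preserves orientation, and hence the intersection form of the boundary. Therefore
$$h_*\gamma_1=\gamma_2,\qquad h_*\mu_1=\mu_2+m\gamma_2\quad\text{for some } m\in\mathbb Z.\tag{2}$$

**Step 2: $m=0$.** Put $t_i=\mathrm{tb}(K_i)$. The class $\lambda_i=\gamma_i-t_i\mu_i$ generates the kernel of $H_1(\partial E_i)\to H_1(E_i)$, so $h_*\lambda_1=\pm\lambda_2$. By (2), this reads
$$(1-mt_1)\,\gamma_2-t_1\mu_2=\pm(\gamma_2-t_2\mu_2).\tag{3}$$
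Suppose $m\neq0$. Then both knots have non-trivial surgeries to $S^3$. By (GL) both are unknots, so $t_1,t_2<0$ by (B). Comparing coefficients of $\mu_2$ shows that the sign in (3) is $+$. Comparing coefficients of $\gamma_2$ then gives $mt_1=0$, a contradiction.

**Step 3: extension.** Since $h$ preserves the meridian, it extends to a diffeomorphism of the closed manifold taking $N_1$ to $N_2$. By (U), we may choose the extension to be a contactomorphism $F$. Writing $\simeq$ for Legendrian isotopy, we have
$$F(K_1)\simeq F(L_1)=L_2\simeq K_2 .$$

**Step 4: isotopy.** The complement of a point in $(S^3,\xi_{st})$ is the standard $\mathbb R^3$, so $K_1$ lies in an embedded standard ball. Apply (I) to this embedding and its composition with $F$. This gives $K_1\simeq F(K_1)$, and so $K_1\simeq K_2$. ∎

*Remark.* Equation (3) alone gives $mt_1\in\{0,2\}$. So when $|\mathrm{tb}(K_1)|\ge3$, Step 2 is purely homological.

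## 5. Theorem 2 without Gordon–Luecke

Only Step 2 used (GL). It can be proved instead from three standard facts.

- For $k\geq1$, filling a Legendrian knot exterior with a tight solid torus of meridian $\mu-k\gamma$ gives the same contact manifold as Legendrian surgery on $k$ push-offs of the knot [DG; EKO, §2].
- A Legendrian surgery on the boundary of a Stein domain is realized by attaching a Stein 2-handle [E1].
- Every Stein filling of $(S^3,\xi_{st})$ is diffeomorphic to the 4-ball (Gromov and Eliashberg, see [E2]).

*Second proof that $m=0$.* Suppose $m\neq0$. Replacing $h$ by $h^{-1}$ changes the sign of $m$ in (2), so we may assume $m=-k<0$.

The contact manifold $E_2\cup_hN_1$ is contactomorphic to the original manifold $E_1\cup N_1$. By (2), it is also the result of Legendrian surgery on $k$ push-offs of $K_2$. So attaching $k$ Stein 2-handles to a Stein filling $X$ gives another Stein filling of the same contact manifold, with Euler characteristic $\chi(X)+k$. For $X=D^4$ this contradicts the third fact. ∎

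This argument needs only a Stein filling of maximal Euler characteristic, so it proves more.

**Corollary 4.** *Let $(M,\xi)$ be a closed Stein fillable contact 3-manifold whose Stein fillings have Euler characteristics bounded above. If two Legendrian knots in $(M,\xi)$ have contactomorphic exteriors, then a contactomorphism of $(M,\xi)$ takes one to the other.*

*Proof.* Steps 1 and 3 of Section 4 hold in any contact 3-manifold. The argument just given, with $X$ of maximal Euler characteristic, replaces Step 2. We obtain a contactomorphism $F$ with $F(K_1)\simeq K_2$. By (I), a contact isotopy then moves $F(K_1)$ onto $K_2$. ∎

Plamenevskaya [P, §2] bounded $b_2$, and hence the Euler characteristic from above, for Stein fillings of any contact manifold supported by a planar open book. So Corollary 4 applies to every Stein fillable planar contact manifold, and in particular to every tight lens space. The knots need not be null-homologous.
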